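\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\EE{\mathrm{E}}
\def\e{\mathrm{e}}
\def\dd{\,\mathrm{d}}
\def\V{\mathcal{V}}
\def\one{\mathbf{1}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof#1.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{Large deviations of arbitrary Poisson cluster processes\\ and of nonlinear Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every stationary Poisson cluster process satisfies the scalar large deviation principle, with no assumption on the size or the shape of the clusters. We obtain the sample path and spatial principles under conditions that are necessary and sufficient. We also prove a scalar principle for nonlinear Hawkes processes whose rate may grow linearly and whose kernel may change sign.
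\end{abstract}

\section{Introduction}

A Poisson cluster process is obtained by replacing each point of a Poisson process with an independent finite cloud of points. The class contains the Neyman--Scott processes and the linear Hawkes processes (Hawkes and Oakes (1974)), and it supplies standard models in spatial statistics, seismology and finance; see Daley and Vere-Jones (2003).

Its large deviations were studied by Bordenave and Torrisi (2007). Write $S$ for the size of a cluster and $L$ for its radius. Their scalar principle in $\R^d$ rests on three assumptions: $\EE[\e^{\theta S}]$ is finite near the origin, it is essentially smooth, and $\EE[L^d\e^{\theta S}]<\infty$ in the interior of its domain. They also stated sample path principles, and asked about Hawkes processes with random fertility and about nonlinear Hawkes processes. Karabash and Zhu (2015) treated random fertility with an exponential moment, for a process on the line started from the empty history. Karim, Laeven and Mandjes (2022) treated multivariate Hawkes processes. Regularly varying clusters have been studied on the polynomial scale by Baeriswyl and Wintenberger (2025) and by Blanchet, Laeven, Wang and Zwart (2025).

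For nonlinear Hawkes processes, Zhu (2015) dealt with Markovian kernels and certain slowly growing rates. Zhu (2014) proved a process-level principle, and hence a scalar one, for a positive, continuous, decreasing kernel and an increasing Lipschitz rate of sublinear growth; see Wang and Zhu (2026) for a recent account. Cattiaux, Colombani and Costa (2022) used renewal theory to obtain large deviation results for a signed kernel of compact support.

Here we remove all three assumptions of Bordenave and Torrisi (2007), and we determine exactly when the functional principles hold. Section 2 fixes the notation. Section 3 contains the scalar principle, which holds even if $\EE[S]=\infty$, and its application to linear Hawkes processes. In Section 4 we show that a sample path principle holds on the space of non-decreasing functions if and only if $S$ has some exponential moment, and on $D[0,1]$ if and only if $S$ has all of them. The second statement shows that one of the sample path theorems of Bordenave and Torrisi (2007) needs to be corrected. Section 5 deals with the rescaled spatial process and with void probabilities. In Section 6 we prove the scalar principle for a class of nonlinear Hawkes processes that contains that of Zhu (2014) and allows linear growth and inhibition. The last section gives a counterexample for clusters with two types of points and lists what remains open.

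\section{Preliminaries}

\subsection{Poisson cluster processes}

Let the immigrants $\{X_i\}$ form a Poisson process of intensity $\nu\in(0,\infty)$ on $\R^d$. Independently, let $C_i$ be iid copies of a finite non-empty point process $C$, in which multiple points are allowed. The Poisson cluster process is the superposition of the clusters $X_i+C_i$. We write $N(A)$ for its number of points in $A$, and $N(g)$ for the sum of a function $g$ over its points. We denote by $S$ the number of points of $C$, by $L$ their largest norm, and by $|A|$ the volume of $A$.

The pairs $(X_i,C_i)$ form a Poisson process. So the number of clusters meeting a bounded Borel set $A$ is Poisson with mean $\nu\EE|A-C|$, where $A-C=\bigcup_{y\in C}(A-y)$. Let $Q=[-1,1]^d$, and let $K$ be the number of cubes $z+[0,1)^d$, $z\in\mathbb{Z}^d$, that meet $C$. Then
\begin{equation}\label{K}
K\le |Q-C|\qquad\text{and}\qquad |A-C|\le K\,|A+Q|.
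\end{equation}
Thus $N$ is finite on bounded sets, that is, $N$ is a point process, if and only if $\EE[K]<\infty$. This is part of the definition, and nothing else is assumed. It holds when $\EE[S]<\infty$, and also when $L$ is bounded.

Put
\[
\Lambda(\theta)=\nu(\EE[\e^{\theta S}]-1),\qquad
\Lambda^*(x)=\sup_{\theta\in\R}(\theta x-\Lambda(\theta)),\qquad
\theta_0=\sup\{\theta:\Lambda(\theta)<\infty\}\in[0,\infty].
\]
A star always denotes this Legendre transform, and $0\cdot\infty=0$. We have $\Lambda^*=\infty$ on $(-\infty,0)$, $\Lambda^*(0)=\nu$, and
\begin{equation}\label{slope}
\Lambda^*(x+y)\le\Lambda^*(x)+\theta_0y,\qquad x,y\ge0.
\end{equation}
Since $\Lambda\ge-\nu$, and $\Lambda(\theta)\ge\nu(\e^\theta-1)$ for $\theta\ge0$, the function $\Lambda^*$ is finite on $[0,\infty)$. Being convex and lower semi-continuous, it is continuous there. As $x\to\infty$, it tends to $\infty$ if $\theta_0>0$. It tends to $0$ if $\theta_0=0$, because then $0\le\Lambda^*(x)\le\max(-\Lambda(-\varepsilon),\nu-\varepsilon x)$ for all $\varepsilon>0$. We define $\Lambda^*(\infty)$ to be this limit.

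\subsection{Hawkes processes}

In a linear Hawkes process, $C$ is the set of all points of a branching process started from one point at the origin. Each point $y$ carries an independent copy of a random Borel function $h:\R^d\to[0,\infty)$, its fertility rate, and its children form a Poisson process with intensity $h(\cdot-y)$. We set $\mu=\int h$ and assume $\EE[\mu]<1$, so that $\EE[S]<\infty$. The classical model has a deterministic $h$. Nonlinear Hawkes processes are defined in Section 6.

\subsection{Large deviation principles}

Random elements $Z_r$ satisfy the large deviation principle (LDP) with speed $v_r\to\infty$ and rate function $I$ if $I\ge0$ is lower semi-continuous and, for all measurable $B$,
\[
-\inf_{B^\circ}I\le\liminf_{r\to\infty}v_r^{-1}\log P(Z_r\in B)\le\limsup_{r\to\infty}v_r^{-1}\log P(Z_r\in B)\le-\inf_{\overline B}I.
\]
The rate function is good if its level sets are compact. Function spaces carry the $\sigma$-field generated by the coordinates. We use three results from Dembo and Zeitouni (1998).
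\begin{itemize}
\item G\"artner--Ellis (Theorem 2.3.6). If $v_r^{-1}\log\EE[\e^{v_r\langle\theta,Z_r\rangle}]$ converges on $\R^k$ to a finite differentiable function, the LDP holds and the rate function is the Legendre transform of the limit.
\item Dawson--G\"artner (Theorem 4.6.1). LDPs with good rate functions for the coordinates of a projective limit give an LDP on the limit. Its rate function is good and is the supremum of those rate functions.
\item Lemma 1.2.18. Under exponential tightness, the upper bound for compact sets extends to closed sets, and a rate function satisfying the lower bound is good.
\end{itemize}

Bounded Borel sets $W_r\subset\R^d$ form a \emph{van Hove family} if $|W_r|\to\infty$ and, for each $M$, the set of points within distance $M$ of $\partial W_r$ has volume $o(|W_r|)$. An example is $W_r=rA$, where $A$ is bounded, $|A|>0$ and $|\partial A|=0$.

\section{Scalar large deviations}

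\subsection{Scalar large deviations of Poisson cluster processes}

The main result is the following.

\begin{Theorem}\label{scalar}
For every Poisson cluster process on $\R^d$ and every van Hove family, $\{N(W_r)/|W_r|\}$ satisfies the LDP on $\R$ with speed $|W_r|$ and rate function $\Lambda^*$. The rate function is good if and only if $\theta_0>0$.
\end{Theorem}

Taking intervals and balls gives Theorems 3.2 and 5.1 of Bordenave and Torrisi (2007), without their hypotheses. For later use we prove a version for several windows, of which Theorem \ref{scalar} is the case $k=1$.

\begin{Theorem}\label{joint}
Let $W_r^1,\dots,W_r^k$ be van Hove families, pairwise disjoint for each $r$, with $|W_r^j|/v_r\to w_j\in(0,\infty)$. Then $Z_r=(N(W_r^j)/v_r)_{j\le k}$ satisfies the LDP on $\R^k$ with speed $v_r$ and rate function
\[
I(x)=\sum_{j=1}^k w_j\Lambda^*(x_j/w_j).
\]
\end{Theorem}

We need two lemmas. The first says that exponential moments are largest when each cluster is collapsed to a single location, which is why the radius plays no role. Related convex comparisons appear in B{\l}aszczyszyn and Yogeshwaran (2009).

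\begin{Lemma}\label{laplace}
For every bounded Borel function $g:\R^d\to\R$ with bounded support,
\[
\log\EE[\e^{N(g)}]\le\int\Lambda(g(x))\dd x.
\]
\end{Lemma}

\pf{} The clusters meeting the support of $g$ form a Poisson process with finite mean measure. The exponential formula and the convexity of the exponential give
\begin{align*}
\log\EE[\e^{N(g)}]&=\nu\,\EE\int\Big(\e^{\sum_{y\in C}g(x+y)}-1\Big)\dd x\\
&\le\nu\,\EE\Big[\frac1S\sum_{y\in C}\int\big(\e^{Sg(x+y)}-1\big)\dd x\Big]
=\nu\,\EE\int\big(\e^{Sg(x)}-1\big)\dd x.
\end{align*}
The last integrand is at least $-1$ and vanishes off the support of $g$, so Fubini's theorem applies.\done

\begin{Lemma}\label{hit}
For every van Hove family, $\EE|W_r-C|/|W_r|\to1$.
\end{Lemma}

\pf{} The set $W_r-C$ contains a translate of $W_r$ and lies within distance $L$ of $W_r$. Hence $|W_r-C|/|W_r|\to1$ almost surely. By \eqref{K}, this ratio is at most $2K$ as soon as $|W_r+Q|\le2|W_r|$. Dominated convergence concludes.\done

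\pf{ of Theorem \ref{joint}} \emph{Upper bound.} We work in the compact space $[0,\infty]^k$, on which $I$ is continuous with values in $[0,\infty]$. Fix $x$ in this space and $a<I(x)$. There are $\theta_j$ with $\Lambda(\theta_j)<\infty$, and a neighborhood $U$ of $x$, such that
\[
\sum_j\big(\theta_jy_j-w_j\Lambda(\theta_j)\big)>a\qquad\text{for all finite }y\in U.
\]
Here, if $x_j=\infty$, we take $\theta_j>0$ when $\theta_0>0$ and $\theta_j=0$ when $\theta_0=0$. Chebyshev's inequality and Lemma \ref{laplace}, with $g=\sum_j\theta_j\one_{W_r^j}$, yield $\limsup v_r^{-1}\log P(Z_r\in U)\le-a$. By compactness, the upper bound holds for closed subsets of $[0,\infty]^k$. Given a closed $F\subset\R^k$, we apply it to the closure of $F\cap[0,\infty)^k$ in $[0,\infty]^k$. By continuity, the infimum of $I$ is unchanged.

\emph{Lower bound.} We truncate, as in the classical proof of Cram\'er's theorem. Take $M$ so large that the event $A_M=\{S\le M,\ L\le M\}$ has probability $p_M>0$. Let $V_r^j$ be the set of points of $W_r^j$ at distance more than $M$ from its boundary; then $|V_r^j|/v_r\to w_j$. Call a cluster \emph{$j$-regular} if its immigrant lies in $V_r^j$ and it satisfies $A_M$. Such a cluster is contained in $W_r^j$.

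Let $Y_r^j$ be the total size of the $j$-regular clusters. These $k$ variables are independent, and
\begin{equation}\label{trunc}
v_r^{-1}\log\EE[\e^{\theta Y_r^j}]\to w_j\big(\Lambda_M(\theta)+\nu(1-p_M)\big),
\qquad\text{where }\Lambda_M(\theta)=\nu\big(\EE[\e^{\theta S}\one_{A_M}]-1\big).
\end{equation}
Let $B_r$ be the event that, for each $j$, every cluster meeting $W_r^j$ is $j$-regular. It says that the Poisson process of clusters has no point in a certain set, and this set contains no regular cluster. So $B_r$ is independent of $(Y_r^j)_j$, and Lemma \ref{hit} gives
\[
-\log P(B_r)\le\nu\sum_j\big(\EE|W_r^j-C|-p_M|V_r^j|\big)=v_r\Big(\nu(1-p_M)\sum_jw_j+o(1)\Big).
\]
On $B_r$ we have $N(W_r^j)=Y_r^j$ for all $j$. The limit in \eqref{trunc} is finite and smooth, so the G\"artner--Ellis theorem applies to $(Y_r^j/v_r)_j$. The terms $\nu(1-p_M)$ cancel, and for every open set $G$ and $x\in G\cap[0,\infty)^k$ we obtain
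\[
\liminf_{r\to\infty}v_r^{-1}\log P(Z_r\in G)\ge-\sum_jw_j\Lambda_M^*(x_j/w_j).
\]

It remains to check that $\inf_M\Lambda_M^*(u)\le\Lambda^*(u)$ for $u\ge0$. For $u=0$ both sides equal $\nu$. Let $u>0$ and $a<\inf_M\Lambda_M^*(u)$. The sets $\{\theta:\theta u-\Lambda_M(\theta)\ge a\}$ are non-empty, compact and decreasing in $M$, so they have a common point. Since $\Lambda_M\uparrow\Lambda$, this point shows that $\Lambda^*(u)\ge a$.\done

\subsection{Scalar large deviations of Hawkes processes}

For linear Hawkes processes the rate function can be written in terms of $\mu$.

\begin{Corollary}\label{hawkes}
Every linear Hawkes process on $\R^d$ with $\EE[\mu]<1$ satisfies the LDP of Theorem \ref{scalar}, with
\[
\Lambda^*(x)=\sup_{z>0}\big\{x\log z-x\log\EE[\e^{\mu(z-1)}]-\nu(z-1)\big\},\qquad x>0.
\]
If $\mu\in(0,1)$ is deterministic, then $\Lambda^*(x)=x\log\frac{x}{\nu+\mu x}-x+\nu+\mu x$ and $\theta_0=\mu-1-\log\mu$.
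\end{Corollary}

These are the rate functions found by Bordenave and Torrisi (2007) and Karabash and Zhu (2015). The corollary requires neither a spatial moment of $h$ nor an exponential moment of $\mu$.

\pf{} Let $\psi(z)=\EE[\e^{\mu(z-1)}]$ and $u_n=\EE[\e^{\theta S};\text{ generation $n$ is empty}]$. Then $u_0=0$, $u_{n+1}=\e^\theta\psi(u_n)$ and $u_n\uparrow\EE[\e^{\theta S}]$. Hence $\EE[\e^{\theta S}]$ is the smallest solution in $(0,\infty]$ of $z=\e^\theta\psi(z)$.

If $\Lambda(\theta)<\infty$, the choice $z=\EE[\e^{\theta S}]$ makes the expression in braces equal to $\theta x-\Lambda(\theta)$. Conversely, if $\psi(z)<\infty$, the choice $\theta=\log(z/\psi(z))$ gives $\Lambda(\theta)\le\nu(z-1)$, so that expression is at most $\Lambda^*(x)$. For deterministic $\mu$ the supremum is attained at $z=x/(\nu+\mu x)$, and $\theta_0=\max_z\log(z/\psi(z))$ is attained at $z=1/\mu$.\done

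\section{Sample path large deviations}

In this section $d=1$ and $Z_\alpha(t)=N(0,\alpha t]/\alpha$ for $t\in[0,1]$. The speed is always $\alpha$.

\subsection{Sample path large deviations in the topology of point-wise convergence}

Let $\V$ be the set of all non-decreasing functions $f:[0,1]\to\R$ with $f(0)=0$, with the topology of point-wise convergence. Right-continuity is not required. With $\dot f$ the almost everywhere derivative, put
\begin{equation}\label{J}
J(f)=\int_0^1\Lambda^*(\dot f(t))\dd t+\theta_0\Big(f(1)-\int_0^1\dot f(t)\dd t\Big).
\end{equation}
A rate function of this form, which charges the singular part of the path linearly, was found for processes with independent increments by Lynch and Sethuraman (1987); see also Mogulskii (1993) and Najim (2002).

\begin{Theorem}\label{pointwise}
If $\theta_0>0$, then $\{Z_\alpha\}$ satisfies the LDP on $\V$ with good rate function $J$. If $\theta_0=0$, it satisfies no LDP on $\V$.
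\end{Theorem}

In particular, the theorem covers all classical Hawkes processes. For the negative statements of this section we use a lemma. Let $\V_\beta$ be the set of $f\in\V$ such that $\beta f(t)$ is an integer for every rational $t$. Note that $Z_\beta\in\V_\beta$. On the space $D[0,1]$ of c\`adl\`ag functions we consider four topologies: point-wise, uniform, and the Skorokhod topologies $J_1$ and $M_1$ (Whitt (2002)). In each of them, the evaluation $g\mapsto g(t)$ is continuous at $f$ whenever $t\in\{0,1\}$ or $f$ is continuous at $t$.

\begin{Lemma}\label{step}
Suppose that $\{Z_\alpha\}$ satisfies an LDP with rate function $I$, either on $\V$ or on $D[0,1]$ with one of these topologies. Then $I(f)\ge\nu$ for every $\beta>0$ and every $f\in\V_\beta$ in that space.
\end{Lemma}

\pf{} Let $w<1$. There are finitely many disjoint intervals $[a_i,b_i]$, of total length $w$, such that $f$ is constant on a neighborhood of each. For $\delta>0$, the set $G=\{g:\sum_i(g(b_i)-g(a_i))<\delta\}$ is a neighborhood of $f$. By Lemma \ref{laplace},
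\[
P(Z_\alpha\in G)\le\exp\big(\alpha(\theta\delta+w\Lambda(-\theta))\big),\qquad\theta>0.
\]
Thus $I(f)\ge-w\Lambda(-\theta)-\theta\delta$. Let $\delta\to0$, then $\theta\to\infty$, then $w\to1$.\done

\pf{ of Theorem \ref{pointwise}} Let $\theta_0>0$. Theorem \ref{joint}, applied to the intervals $(\alpha t_{j-1},\alpha t_j]$, gives LDPs with good rate functions for the finite-dimensional distributions. The space $\V$ is the projective limit of the corresponding sets of non-decreasing vectors. By the Dawson--G\"artner theorem, the LDP holds on $\V$ with the good rate function
\[
\tilde J(f)=\sup_{0=t_0<\dots<t_k=1}\ \sum_{j=1}^k(t_j-t_{j-1})\,\Lambda^*\Big(\frac{f(t_j)-f(t_{j-1})}{t_j-t_{j-1}}\Big).
\]
Inequality \eqref{slope} and Jensen's inequality give $\tilde J\le J$.

Conversely, let $s_n$ be the step function formed by the slopes of $f$ on the dyadic partition of order $n$. Then $s_n\to\dot f$ almost everywhere and $\int s_n=f(1)$. For $0<\theta<\theta_0$, the continuous function $\Lambda^*(x)-\theta x$ is bounded below by $-\Lambda(\theta)$. Fatou's lemma gives
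\[
\tilde J(f)\ge\liminf_{n\to\infty}\int_0^1\Lambda^*(s_n)\ge\int_0^1\big(\Lambda^*(\dot f)-\theta\dot f\big)+\theta f(1).
\]
Letting $\theta\uparrow\theta_0$, we get $\tilde J\ge J$.

Now let $\theta_0=0$. Since $\Lambda^*(\infty)=0$, Theorem \ref{scalar} provides $\alpha_n\ge n$ with $P(Z_{\alpha_n}(1)\ge n)\ge\e^{-\alpha_n/n}$. The set $F=\bigcup_n\{f\in\V_{\alpha_n}:f(1)\ge n\}$ is a locally finite union of closed sets, hence closed. By Lemma \ref{step}, any rate function is at least $\nu$ on $F$. This contradicts the upper bound.\done

\subsection{Sample path large deviations in the topology of uniform convergence}

Let $J_0(f)=\int_0^1\Lambda^*(\dot f)$ if $f$ is absolutely continuous with $f(0)=0$, and $J_0(f)=\infty$ otherwise.

\begin{Theorem}\label{uniform}
The following are equivalent.
\begin{itemize}
\item[(a)] $\EE[\e^{\theta S}]<\infty$ for all $\theta\in\R$.
\item[(b)] $\{Z_\alpha\}$ satisfies the LDP on $D[0,1]$, in the uniform topology, with good rate function $J_0$.
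\item[(c)] $\{Z_\alpha\}$ satisfies an LDP on $D[0,1]$, with some rate function, in at least one of the point-wise, $M_1$, $J_1$ and uniform topologies.
\end{itemize}
\end{Theorem}

\begin{Remark}\rm
Theorem 4.4 of Bordenave and Torrisi (2007) derives (b) from (a) together with a condition on $L$, which is therefore superfluous. Their Theorem 4.1 asserts the point-wise LDP on $D[0,1]$ with rate function $J_0$ under their scalar hypotheses, provided that the domain of $\Lambda$ is open. They raise the question of whether openness can be dropped. By Theorem \ref{uniform}, the conclusion fails whenever $\theta_0<\infty$, whether the domain is open or not. A geometric $S$ with a bounded $L$ satisfies all their hypotheses and is a counterexample. The gap is in the identification of $\tilde J$ with $J_0$, which requires $\theta_0=\infty$. Theorem \ref{pointwise} is the corrected statement.
\end{Remark}

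\pf{ of Theorem \ref{uniform}} Assume (a). Then $J=J_0$ on $\V$, and $J_0$ is finite only at continuous elements of $\V$. Let $f\in\V$ be continuous and $\varepsilon>0$. By monotonicity, any $g\in\V$ that is close enough to $f$ on a fine finite grid satisfies $\|g-f\|_\infty<\varepsilon$. So every uniform ball around $f$ contains a basic open neighborhood of $f$ in $\V$. The lower bound in (b) thus follows from Theorem \ref{pointwise}, and the level sets of $J_0$ are compact in the uniform topology.

For the upper bound, let $B\subset D[0,1]$ be measurable and $a<\inf_{\overline B}J_0$. Each point of the compact set $\{J\le a\}$ has a basic open neighborhood in $\V$ that misses $B$. Finitely many of these cover $\{J\le a\}$. The complement of their union is closed in $\V$ and contains $B\cap\V$, and $J>a$ on it. Theorem \ref{pointwise} now gives the upper bound, and (b) is proved. Clearly (b) implies (c).

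Finally, suppose that (c) holds and $\theta_0<\infty$. Choose $a>0$ with $\theta_0a<\nu/2$. By Theorem \ref{scalar} and \eqref{slope}, for $n\ge5$,
\[
\liminf_{\alpha\to\infty}\frac1\alpha\log P\big(Z_\alpha(1/n)>a\big)\ge-\frac1n\Lambda^*(na)\ge-\frac\nu n-\theta_0a>-\frac{3\nu}4.
\]
Hence there are $\alpha_n\ge n$ such that $P(Z_{\alpha_n}\in F_n)\ge\e^{-3\nu\alpha_n/4}$, where
\[
F_n=\{f\in D[0,1]\cap\V_{\alpha_n}:f(1/n)\ge a\}.
\]
By Lemma \ref{step}, the rate function is at least $\nu$ on $F=\bigcup_{n\ge5}F_n$. We get a contradiction once we show that $F$ is closed.

Let a net $f_\lambda\in F_{n_\lambda}$ converge to $f\in D[0,1]$. It converges point-wise on the dense set $T_f$ consisting of $0$, $1$ and the continuity points of $f$. So $f\in\V$. By right-continuity at $0$, there is $t\in T_f$ with $t>0$ and $f(t)<a$. Eventually $f_\lambda(t)<a$, which forces $n_\lambda<1/t$. We may therefore pass to a subnet on which $n_\lambda=n$ is constant. Then $\alpha_nf$ is integer-valued on $T_f$, and $f\ge a$ on $T_f\cap[1/n,1]$. Right-continuity gives $f\in F_n$.\done

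\section{Large deviations of spatial Poisson cluster processes}

\subsection{The large deviation principle}

Let $\mathcal M$ be the space of Radon measures on $\R^d$ with the vague topology, and define $\Xi_r\in\mathcal M$ by $\Xi_r(A)=r^{-d}N(rA)$. If $\xi=\xi_a(x)\dd x+\xi_s$ is the Lebesgue decomposition of $\xi\in\mathcal M$, put
\[
\mathcal J(\xi)=\int_{\R^d}\Lambda^*(\xi_a(x))\dd x+\theta_0\,\xi_s(\R^d).
\]

\begin{Theorem}\label{spatial}
For every Poisson cluster process, $\{\Xi_r\}$ satisfies the lower bound for open sets and the upper bound for compact sets, with speed $r^d$ and rate function $\mathcal J$. If $\theta_0>0$, the full LDP holds and $\mathcal J$ is good. If $\theta_0=0$, no full LDP holds with speed $r^d$.
\end{Theorem}

We first prove a duality formula, of a type that goes back to Rockafellar (1971). It shows in particular that $\mathcal J$ is lower semi-continuous.

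\begin{Lemma}\label{dual}
For all $\xi\in\mathcal M$, $\ \mathcal J(\xi)=\sup_{g\in C_c(\R^d)}\{\xi(g)-\int\Lambda(g(x))\dd x\}$.
\end{Lemma}

\pf{} If $g$ is continuous and $\int\Lambda(g)<\infty$, then $g\le\theta_0$ everywhere. So the supremum is at most $\mathcal J(\xi)$.

Conversely, fix a ball $B$ and numbers $a<0\le b$ with $\Lambda(b)<\infty$. On $[a,b]$ the function $\Lambda$ is continuous and strictly convex. Let $A_0$ be a Lebesgue null set carrying $\xi_s$. Put $g=0$ off $B$ and $g=b$ on $B\cap A_0$. For $x\in B\setminus A_0$, let $g(x)$ be the maximizer of $\theta\xi_a(x)-\Lambda(\theta)$ over $[a,b]$; it is a monotone function of $\xi_a(x)$, hence measurable. By Lusin's theorem, $g$ is a $(\xi+\mathrm{d}x)$-almost everywhere limit of continuous $[a,b]$-valued functions with a common compact support. By dominated convergence, the supremum is at least
\[
\int_B\max_{a\le\theta\le b}\big(\theta\xi_a(x)-\Lambda(\theta)\big)\dd x+b\,\xi_s(B).
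\]
The integrand is non-negative. Let $a\downarrow-\infty$, $B\uparrow\R^d$ and $b\uparrow\theta_0$ (keeping $b=0$ if $\theta_0=0$), and use monotone convergence.\done

\pf{ of Theorem \ref{spatial}} Let $a<\mathcal J(\xi)$. By Lemma \ref{dual}, there is $g\in C_c(\R^d)$ such that the open set $U=\{\eta:\eta(g)-\int\Lambda(g)>a\}$ contains $\xi$. Lemma \ref{laplace}, applied to $g(\cdot/r)$, gives
\begin{equation}\label{local}
P(\Xi_r\in U)\le\e^{-ar^d}.
\end{equation}
The upper bound for compact sets follows.

For the lower bound, consider a neighborhood of $\xi$ defined by finitely many functions in $C_c(\R^d)$. Divide a half-open cube containing their supports into small half-open cubes $A_1,\dots,A_k$. By uniform continuity, if the cubes and then $\delta>0$ are small enough, the neighborhood contains every $\eta$ with $\max_j|\eta(A_j)-\xi(A_j)|<\delta$. Theorem \ref{joint} gives the lower bound $-\sum_j|A_j|\Lambda^*(\xi(A_j)/|A_j|)$. This is at least $-\mathcal J(\xi)$, by \eqref{slope} and Jensen's inequality.

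Let $0<\theta<\theta_0$, and let $B_i$ be the open ball of radius $i$ around the origin. Given $\ell>0$, define $a_i$ by $\theta a_i=|B_i|\Lambda(\theta)+\ell+i$. The set $\{\xi:\xi(B_i)\le a_i\text{ for all }i\ge1\}$ is compact. By Lemma \ref{laplace}, for $r\ge1$, the probability that $\Xi_r$ lies outside it is at most $\sum_i\e^{-r^d(\ell+i)}\le\e^{-r^d\ell}$. This is exponential tightness, and the full LDP follows.

Let $\theta_0=0$. By \eqref{local}, the rate function of any LDP is at least $\mathcal J$, and $\mathcal J=\infty$ on atomic measures. By Theorem \ref{scalar}, there are $r_n\ge n$ with $P(\Xi_{r_n}(Q)\ge n)\ge\exp(-r_n^d/n)$. The upper bound then fails for the closed set $\bigcup_n\{\xi:r_n^d\xi\text{ is integer-valued},\ \xi(Q)\ge n\}$.\done

\subsection{The asymptotic behavior of the void probability}

The next statement was proved for balls, under the condition $\EE[L^d]<\infty$, in Proposition 5.3 of Bordenave and Torrisi (2007).

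\begin{Proposition}
For every Poisson cluster process and every van Hove family,
\[
\lim_{r\to\infty}|W_r|^{-1}\log P(N(W_r)=0)=-\nu.
\]
\end{Proposition}

\pf{} The probability equals $\exp(-\nu\EE|W_r-C|)$, and Lemma \ref{hit} applies.\done

\section{Large deviations of nonlinear Hawkes processes}

Let $h:(0,\infty)\to\R$ be an integrable Borel function, and let $\phi:\R\to[0,\infty)$ be Lipschitz with constant $\kappa$. For a configuration $\omega\subset(0,\infty)$, put $z_\omega(t)=\sum_{s\in\omega,\,s<t}h(t-s)$. In this section $N$ is the simple point process on $(0,\infty)$, started from the empty history, with stochastic intensity $\lambda(t)=\phi(z_N(t))$. We write $N_t=N(0,t]$ and $\mathcal F_t$ for its history. We assume that, for some constants $b_0,b_+,b_-\ge0$,
\begin{equation}\label{growth}
\phi(z)\le b_0+b_+z^++b_-z^-\quad\text{for all }z,\qquad\mu:=b_+\int h^++b_-\int h^-<1.
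\end{equation}
This holds under the stability condition $\kappa\int|h|<1$ of Br\'emaud and Massouli\'e (1996), and also for every sublinear $\phi$.

\begin{Theorem}\label{nonlinear}
Assume \eqref{growth} and at least one of the following:
\begin{itemize}
\item[(i)] $\phi>0$ and $\log\phi$ is uniformly continuous;
\item[(ii)] $\phi$ is non-decreasing and $h(t)\ge0$ for all large $t$;
\item[(iii)] $h(t)=0$ for all large $t$.
\end{itemize}
Then $\{N_t/t\}$ satisfies the LDP on $\R$ with speed $t$ and good convex rate function $\Gamma^*$, where
\[
\Gamma(\theta)=\limsup_{t\to\infty}\frac1t\log\EE[\e^{\theta N_t}].
\]
\end{Theorem}

Case (i) puts no further condition on $h$. It covers every $\phi$ bounded away from zero, as well as the logistic function and $\log(1+\e^z)$. Case (ii) contains the class of Zhu (2014), after extending $\phi$ by a constant to the negative axis, although we do not recover the process-level principle or the entropy formula of that paper. Case (iii) covers $\phi(z)=(\nu+z)^+$ with $\int h^+<1$, the model studied by Cattiaux, Colombani and Costa (2022).

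The proof glues independent blocks together, in the manner of the Ruelle--Lanford subadditive method (see Chapter 6 of Dembo and Zeitouni (1998)). The likelihoods under different pasts are compared as in Zhu (2014). The difficulty caused by linear growth is that a burst at the end of a block may have only an exponential cost, so it cannot be discarded. We deal with this by choosing both the length and the position of the blocks at random.

Conditions (i)--(iii) are used only through the following consequence. There is $t_0$ such that, for each $\gamma>0$ and some $c_\gamma<\infty$,
\begin{equation}\label{P}
\phi(z+u)\ge\e^{-\gamma-c_\gamma|u|}\phi(z)
\end{equation}
for all $z\in\R$ and all finite sums $u$ of values $h(t)$ with $t\ge t_0$.

We also record two consequences of \eqref{growth}. It gives $\int_t^{t'}\lambda\le b_0(t'-t)+\mu N_{t'}$. The process $\exp(\beta N_t-(\e^\beta-1)\int_0^t\lambda)$, stopped at the $n$-th point, is a supermartingale. Choose $\beta>0$ so small that $\beta>\mu(\e^\beta-1)$, and let $n\to\infty$. We find that $N$ does not explode and that
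\begin{equation}\label{tight}
\EE\big[\e^{(\beta-\mu(\e^\beta-1))N_t}\big]\le\e^{b_0(\e^\beta-1)t}.
\end{equation}
Moreover, for $t\le t'$ we have $\EE[N_{t'}|\mathcal F_t]\le N_t+b_0(t'-t)+\mu\EE[N_{t'}|\mathcal F_t]$, that is,
\begin{equation}\label{cond}
\EE[N_{t'}|\mathcal F_t]\le\frac{N_t+b_0(t'-t)}{1-\mu}.
\end{equation}

Set $H(u)=\int_u^\infty|h|$. The influence of the points up to time $T$ on the future is measured by
\[
R_T(\omega)=\kappa\sum_{s\in\omega,\,s\le T}H(T-s).
\]
We write $R_T=R_T(N)$ and
\[
\Gamma_0(\theta)=\limsup_{T\to\infty}\frac1T\log\EE[\e^{\theta N_T-R_T}].
\]
The event $\{N_T=0\}$ shows that $\Gamma_0\ge-\phi(0)$. The first lemma says that the penalty $R_T$ is harmless.

\begin{Lemma}\label{penalty}
If $\theta'<\theta$, then $\Gamma(\theta')\le\Gamma_0(\theta)$.
\end{Lemma}

\pf{} We may assume $\Gamma_0(\theta)<\infty$. Fix $\delta\in(0,1)$ and let $\ell=\delta t$. Put $\eta=\kappa\ell^{-1}\int_0^\ell H$, which tends to $0$ as $t\to\infty$. Since $H$ is non-increasing,
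\begin{equation}\label{avg}
\frac1\ell\int_{t'-\ell}^{t'}R_T\dd T\le\eta N_{t'},\qquad t'\ge\ell.
\end{equation}
If $\theta\le0$, we use $N_T\le N_t$, Jensen's inequality and \eqref{avg} to get
\[
\frac1\ell\int_{t-\ell}^t\EE[\e^{\theta N_T-R_T}]\dd T\ge\EE[\e^{(\theta-\eta)N_t}].
\]
If $\theta>0$, we use $N_T\ge N_t$, Jensen's inequality conditionally on $\mathcal F_t$, \eqref{avg} and \eqref{cond} to get
\[
\frac1\ell\int_t^{t+\ell}\EE[\e^{\theta N_T-R_T}]\dd T\ge\EE\Big[\exp\Big(\theta N_t-\eta\,\frac{N_t+b_0\ell}{1-\mu}\Big)\Big].
\]
In both cases, for large $t$,
\[
\EE[\e^{\theta'N_t}]\le\e^{o(t)}\sup_{|T-t|\le\delta t}\EE[\e^{\theta N_T-R_T}].
\]
Hence $\Gamma(\theta')\le\Gamma_0(\theta)+\delta|\Gamma_0(\theta)|$, and we let $\delta\to0$.\done

Now fix $\gamma>0$. Choose $T_\gamma>0$ with $\gamma T_\gamma\ge t_0$ and $c_\gamma H(\gamma T_\gamma)\le\gamma^2$. To a real $T\ge T_\gamma$ and an integer $n\ge0$ we associate
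\[
q(T,n)=\EE[\e^{-R_T};N_T=n],\qquad\ell=\gamma(T+n),\qquad\tau=T+2\ell.
\]

\begin{Lemma}\label{glue}
For any such pairs $(T_1,n_1),\dots,(T_k,n_k)$ and any $t\ge\sum_i\tau_i$,
\[
P\Big(N_t=\sum_in_i\Big)\ge\e^{-\phi(0)(t-\sum_iT_i)}\prod_{i=1}^kq(T_i,n_i)\,\e^{-2\gamma n_i}.
\]
\end{Lemma}

\pf{} On $\{N_t=n\}$, the ordered points of $N$ in $(0,t]$ have the density
\[
p_t(\omega)=\prod_{x\in\omega}\phi(z_\omega(x))\,\exp\Big(-\int_0^t\phi(z_\omega(x))\dd x\Big)
\]
(Proposition 7.2.III in Daley and Vere-Jones (2003)). Take configurations $\omega_i\subset(0,T_i]$ with $n_i$ points, and shifts $u_i\in[0,\ell_i]$. Put
\[
\sigma_i=\tau_1+\dots+\tau_{i-1}+u_i,\qquad\omega=\bigcup_i(\sigma_i+\omega_i).
\]
We call $(\sigma_i,\sigma_i+T_i]$ the $i$-th block. It lies in the $i$-th slot $(\sum_{j<i}\tau_j,\sum_{j\le i}\tau_j]$, and it ends at least $\ell_i\ge t_0$ before that slot does.

Let $g(x)$ be the sum of $h(x-s)$ over the points $s$ of all blocks that end before $x$. Then $z_\omega(x)=z_{\omega_i}(x-\sigma_i)+g(x)$ in the $i$-th block, and $z_\omega(x)=g(x)$ outside the blocks. Also $\kappa\int|g|\le\sum_iR_{T_i}(\omega_i)$. By the Lipschitz property,
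\[
\int_0^t\phi(z_\omega)\le\phi(0)\Big(t-\sum_iT_i\Big)+\sum_i\Big(\int_0^{T_i}\phi(z_{\omega_i})+R_{T_i}(\omega_i)\Big).
\]
At each point $x\in\omega$ we apply \eqref{P} with $u=g(x)$. Let $D$ be the sum of $|h(x-s)|$ over the pairs $s<x$ of points of $\omega$ that lie in different blocks. We obtain
\begin{equation}\label{dens}
p_t(\omega)\ge\e^{-\phi(0)(t-\sum_iT_i)}\,\e^{-c_\gamma D}\prod_ip_{T_i}(\omega_i)\,\e^{-R_{T_i}(\omega_i)-\gamma n_i}.
\end{equation}

Keeping the $\omega_i$ fixed, let the $u_i$ be independent and uniform on $[0,\ell_i]$. The mean measure of the points of block $j$ is carried by the $j$-th slot, and its density is at most $n_j/\ell_j\le1/\gamma$. For a point $s$ of block $i$, the slots $j>i$ are disjoint and lie to the right of $s+\ell_i$. Conditioning on $u_i$, we see that $s$ contributes at most $H(\ell_i)/\gamma$ to the mean of $D$. By the choice of $T_\gamma$, the mean of $c_\gamma D$ is at most $\gamma\sum_in_i$. By Jensen's inequality, the mean of $\e^{-c_\gamma D}$ is at least $\e^{-\gamma\sum_in_i}$.

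For fixed shifts, the map $(\omega_i)_i\mapsto\omega$ is a translation. So the integral of $p_t(\omega)$ over the $\omega_i$ is at most $P(N_t=\sum_in_i)$. Integrating \eqref{dens} over the $\omega_i$ and averaging over the shifts proves the lemma.\done

\pf{ of Theorem \ref{nonlinear}} Chebyshev's inequality gives the upper bound with $\Gamma^*$ for compact sets. By \eqref{tight}, the family is exponentially tight and $\Gamma^*$ is good. The lower bound always holds with the non-negative lower semi-continuous function
\[
I(x)=-\lim_{\delta\downarrow0}\liminf_{t\to\infty}\frac1t\log P(|N_t/t-x|<\delta).
\]
Since $\Gamma^*=\infty$ on $(-\infty,0)$, it remains to show that $I(x)\le\Gamma^*(x)$ for $x\ge0$.

Fix $\gamma>0$. Call $(T,n)$ admissible if $T\ge T_\gamma$ and $q(T,n)>0$; every $(T,0)$ with $T\ge T_\gamma$ is admissible. For an admissible pair put
\[
c=-\log q(T,n)+2\gamma n+2\phi(0)\ell\ge0.
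\]
Take finitely many admissible pairs and weights $\pi_i\ge0$ with sum $1$. Lemma \ref{glue}, with $\lfloor\pi_it/\tau_i\rfloor$ copies of the $i$-th pair, gives
\[
I\Big(\sum_i\pi_i\frac{n_i}{\tau_i}\Big)\le\sum_i\pi_i\frac{c_i}{\tau_i}.
\]
So the epigraph of $I$, which is closed, contains the closed convex hull of the vertical half-lines above the points $(n/\tau,c/\tau)$. By the Fenchel--Moreau theorem, this hull is the epigraph of $\Psi^*$, where
\[
\Psi(\theta)=\sup_{(T,n)\text{ admissible}}\frac{\theta n-c}{\tau}>-\infty.
\]
Thus $I\le\Psi^*$.

Let $\theta$ be such that $\Psi(\theta)<\infty$, and put $m=2\phi(0)+3$. Recall that $\tau=(1+2\gamma)T+2\gamma n$. The inequality $\theta n-c\le\tau\Psi(\theta)$ gives, for all $T\ge T_\gamma$ and $n\ge0$,
\[
\log q(T,n)+\big(\theta-2\gamma\Psi(\theta)-m\gamma\big)n\le\big((1+2\gamma)\Psi(\theta)+m\gamma\big)T-\gamma n.
\]
Exponentiating and summing over $n$, we get
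\[
\Gamma_0\big(\theta-2\gamma\Psi(\theta)-m\gamma\big)\le(1+2\gamma)\Psi(\theta)+m\gamma.
\]
By Lemma \ref{penalty}, the same bound holds for $\Gamma(\theta')$ whenever $\theta'<\theta-2\gamma\Psi(\theta)-m\gamma$. Hence, for $x\ge0$ and $\rho=1+2\gamma(1+x)$,
\[
\Gamma^*(x)\ge\theta x-\rho\Psi(\theta)-m\gamma(1+x).
\]
We divide by $\rho\ge1$ and take the supremum over $\theta$. Since $\Gamma^*\ge0$, this gives
\[
I(x/\rho)\le\Psi^*(x/\rho)\le\Gamma^*(x)+m\gamma(1+x).
\]
As $\gamma\to0$ we have $\rho\to1$, and the lower semi-continuity of $I$ gives $I(x)\le\Gamma^*(x)$.\done

\section{Extensions and open problems}

Theorem \ref{scalar} does not extend to the joint counts of two types of points, even when the radius is bounded and $\theta_0>0$. To see this, let $d=\nu=1$ and take integers $1\le n_1<n_2<\cdots$. With probability $\e^{-n_k}$, let the cluster consist of $n_k$ red points at $0$ and $n_k$ blue points at $1$. With the remaining probability, let it consist of one point of each color at $0$.

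For $t\ge1$, the excess $D_t$ of red over blue points in $(0,t]$ is distributed as $\sum_kn_k(U_k-U_k')$, where all these variables are independent and $U_k,U_k'$ are Poisson with mean $\e^{-n_k}$. Thus
\[
P(D_{n_k}\ge n_k)\ge\e^{-n_k-2}.
\]
Given $n_1,\dots,n_k$, the sum $\sum_{j\le k}n_jU_j$ has all exponential moments. So there is $t_k\ge k$ such that this sum exceeds $t_k/2$ with probability at most $\e^{-kt_k}$. We then choose $n_{k+1}>\max(n_k,kt_k)$, which gives
\[
P(D_{t_k}>t_k/2)\le3\e^{-kt_k}.
\]
Suppose that the pair of counts, divided by $t$, satisfied an LDP with speed $t$. By the second estimate, the rate function would be infinite on $\{x_1-x_2>1/2\}$. The upper bound for $\{x_1-x_2\ge1\}$ would then contradict the first estimate.

For nonlinear Hawkes processes our results are not complete. We do not know whether \eqref{growth} alone implies the LDP. A basic case left open is $\phi(z)=(\nu+z)^+$ with an inhibition of unbounded range, where an arbitrarily small influence from the remote past can make a configuration impossible. We have also not treated the stationary version of the nonlinear process, or its sample paths, for which \eqref{J} suggests the form of the rate function.

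\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{0.2cm}

Baeriswyl, F. and Wintenberger, O. (2025), Sample-path large deviations for functionals of Poisson cluster processes, arXiv:2504.17363.

Blanchet, J., Laeven, R.J.A., Wang, X. and Zwart, B. (2025), Sample path large deviations for multivariate heavy-tailed Hawkes processes and related L\'evy processes, arXiv:2504.01119.

B{\l}aszczyszyn, B. and Yogeshwaran, D. (2009), Directionally convex ordering of random measures, shot noise fields, and some applications to wireless communications, {\em Adv. Appl. Prob.} {\bf 41}, 623--646.

Bordenave, C. and Torrisi, G.L. (2007), Large deviations of Poisson cluster processes, {\em Stoch. Models} {\bf 23}, 593--625. Statement numbers refer to arXiv:0704.1463.

Br\'emaud, P. and Massouli\'e, L. (1996), Stability of nonlinear Hawkes processes, {\em Ann. Probab.} {\bf 24}, 1563--1588.

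Cattiaux, P., Colombani, L. and Costa, M. (2022), Limit theorems for Hawkes processes including inhibition, {\em Stochastic Process. Appl.} {\bf 149}, 404--426.

Daley, D.J. and Vere-Jones, D. (2003), {\em An Introduction to the Theory of Point Processes, Vol. I (2nd edition)}, Springer, New York.

Dembo, A. and Zeitouni, O. (1998), {\em Large Deviations Techniques and Applications (2nd edition)}, Springer, New York.

Hawkes, A.G. and Oakes, D. (1974), A cluster process representation of a self-exciting process, {\em J. Appl. Prob.} {\bf 11}, 493--503.

Karabash, D. and Zhu, L. (2015), Limit theorems for marked Hawkes processes with application to a risk model, {\em Stoch. Models} {\bf 31}, 433--451.

Karim, R.S., Laeven, R.J.A. and Mandjes, M.R.H. (2022), Compound multivariate Hawkes processes: large deviations and rare event simulation, arXiv:2211.16848.

Lynch, J. and Sethuraman, J. (1987), Large deviations for processes with independent increments, {\em Ann. Probab.} {\bf 15}, 610--627.

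Mogulskii, A.A. (1993), Large deviations for processes with independent increments, {\em Ann. Probab.} {\bf 21}, 202--215.

Najim, J. (2002), A Cram\'er type theorem for weighted random variables, {\em Electron. J. Probab.} {\bf 7}, no. 4, 1--32.

Rockafellar, R.T. (1971), Integrals which are convex functionals, II, {\em Pacific J. Math.} {\bf 39}, 439--469.

Wang, Y. and Zhu, L. (2026), Moderate deviations for nonlinear Hawkes processes, arXiv:2609.10203.

Whitt, W. (2002), {\em Stochastic-Process Limits}, Springer, New York.

Zhu, L. (2014), Process-level large deviations for nonlinear Hawkes point processes, {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 50}, 845--871.

Zhu, L. (2015), Large deviations for Markovian nonlinear Hawkes processes, {\em Ann. Appl. Probab.} {\bf 25}, 548--581.

\endgroup
\end{document}
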